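# Quantum rigidity without smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a compact quantum group acting faithfully on a compact connected topological $n$-manifold is a compact Lie group, provided that it acts isometrically for some compatible metric of zero $(n+1)$-dimensional Hausdorff measure. The same holds for Lipschitz actions with respect to such a metric, and for arbitrary continuous actions with finite orbits. We also show that faithful isometric actions on compact non-branching geodesic spaces are classical, and that faithful ergodic actions on connected compact Hausdorff spaces are classical.

## 1. Introduction

An action of a compact quantum group $(A,\Delta)$ on a compact Hausdorff space $X$ is a coassociative unital $*$-homomorphism $\rho:C(X)\to C(X)\otimes A$ such that $\rho(C(X))(1\otimes A)$ spans a dense subspace. Put
$$\pi_x=(\mathrm{ev}_x\otimes \mathrm{id})\rho:C(X)\to A .$$
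The action is *faithful* if the images of the $\pi_x$ generate $A$. A faithful action is *classical* if $A$ is commutative. The action is *ergodic* if $\rho(b)=b\otimes1$ only for constant $b$.

Two further notions refer to the reduced version of $A$, with antipode $\kappa$. The *orbit* $O_x\subset X$ is the spectrum of $\pi_x(C(X))$. Following Goswami, a faithful action on a compact metric space $(X,d)$ is *isometric* if
$$\pi_x(d_y)=\kappa(\pi_y(d_x))\quad\text{for all }x,y,\qquad\text{where } d_y=d(y,\cdot).$$

### Previous results

Chirvasitu [C2] proved that faithful isometric actions on closed connected Riemannian manifolds of negative curvature are classical. Goswami and Joardar [GJ] proved rigidity for actions preserving a Laplacian, and Goswami [G] proved it for all smooth actions on closed connected smooth manifolds.

The strongest results I know are those of Chirvasitu and Goswami [CG]. They prove that a faithful action is classical in two cases:

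* it is isometric for the geodesic distance of a compact connected Riemannian manifold, possibly with boundary;
* it is an action on a closed connected smooth manifold $M$ with $\rho(C^\infty(M))\subset C^\infty(M,A)$.

In algebra, Etingof and Walton [EW] proved rigidity for finite-dimensional semisimple Hopf algebras coacting on commutative domains. For general compact spaces, Huang [H1] constructed non-classical, non-ergodic actions on connected spaces. Freslon, Taipe and Wang [FTW] classified the actions of $S_N^+$ and related quantum groups, and record that the general rigidity question for compact spaces is unsolved.

### New results

A *model* of an action is a continuous map $f:X\to\mathbb R^N$ (row vectors), together with a unitary corepresentation matrix $u\in M_N(A)$ with self-adjoint entries, such that
$$\pi_x(f_j)=\sum_i f_i(x)u_{ij}.$$
Thus a model is an equivariant map to an orthogonal representation. Models always separate points (Lemma 1).

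Call an action on an $n$-manifold $M$ *tame* if there are models $f^1,f^2,\dots$ which together separate points, such that each $f^k$ consists of some of the coordinates of $f^{k+1}$, and $\dim f^k(M)\le n$ for all $k$. Here $\dim$ is covering dimension.

**Theorem A.** *Let $A$ act faithfully on a compact connected topological $n$-manifold $M$, with or without boundary. Then $A=C(G)$ for a compact Lie group $G$ if and only if the action is tame. This holds in each of the following cases.*

* *(a) The action is isometric for some compatible metric $d$ with Hausdorff measure $\mathcal H^{n+1}(M,d)=0$.*
* *(b) More generally, for some such metric, the functions $b\in C(M)$ for which $x\mapsto\pi_x(b)$ is Lipschitz separate points.*
* *(c) All orbits are finite, for instance because $A$ is finite-dimensional.*

In (a), the metric need not be Riemannian or geodesic, and $M$ need not be smoothable. Applying (b) to the $\alpha$-th power of a Riemannian distance covers $\alpha$-Hölder actions with $n/(n+1)<\alpha\le 1$, and in particular $C^1$ actions. So Theorem A strictly extends both rigidity theorems of [CG].

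A geodesic space is *non-branching* if two minimizing geodesics $[0,1]\to X$ that agree on some interval $[0,t]$, $t>0$, are equal.

**Theorem B.** *Every faithful isometric action on a compact non-branching geodesic space is classical.*

This covers compact Alexandrov spaces with curvature bounded below, and compact $\mathrm{RCD}(K,N)$ spaces with $N<\infty$, which are non-branching by [De]. It also covers infinite-dimensional spaces, such as compact convex subsets of strictly convex Banach spaces.

**Theorem C.** *Every faithful ergodic action on a connected compact Hausdorff space is classical.*

Huang's action of $S_4^+$ on a star with four equal legs is isometric and has finite orbits. So "manifold", "non-branching" and "ergodic" cannot be dropped from Theorems A, B and C respectively.

I do not prove that every action on a manifold is tame. For ordinary compact groups that is the Hilbert–Smith problem, for which a solution was announced in October 2026 (see [W, §8.2.4]). That statement concerns ordinary groups only, and it is not used here.

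**Sources of ideas.** Attaching coideal subalgebras to points comes from [EW] and [C2], and couplings were used for quantum isometries in [C1]. Section 4 adapts the degree and transfer methods of Newman, Smith, Černavskii and Yang. Hausdorff measure is used as in the Lipschitz Hilbert–Smith theorem of Repovš and Ščepin [RS]. Lemma 10 is a continuous relative of Schmidt's calculations for distance-transitive graphs [S].

## 2. Models and averaging

Throughout, the action is faithful. We use the standard theory of compact quantum groups [NT]. Let $\mathcal O\subset A$ be the dense Hopf $*$-algebra and $\varepsilon$ its counit. The Haar state $h$ is faithful on $\mathcal O$.

Let $\mathcal B\subset C(X)$ be the Podleś algebra [P], spanned by the elements $(\mathrm{id}\otimes h(a\,\cdot))\rho(c)$ with $a\in\mathcal O$ and $c\in C(X)$. It is a dense unital $*$-subalgebra and an $\mathcal O$-comodule, hence a union of finite-dimensional subcomodules. For $b\in\mathcal B$ we have $\varepsilon\pi_x(b)=b(x)$.

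**Lemma 1.** *Every finite-dimensional $*$-closed subcomodule $V\subset\mathcal B$ is spanned by the coordinates of a model. Moreover $\kappa^2=\mathrm{id}$ on $\mathcal O$.*

The second assertion is due to Huang [H2].

*Proof.* Choose finitely many points $x_k$ such that no nonzero element of $V$ vanishes at all of them. The functional $\mu=\sum_k h\pi_{x_k}$ is invariant, and $\mu(|b|^2)>0$ for $0\ne b\in V$.

Take a real $\mu$-orthonormal basis $(f_i)$ of $V$ and write $\rho(f_j)=\sum_i f_i\otimes u_{ij}$. Then $u$ is an invertible corepresentation with self-adjoint entries. Invariance of $\mu$ gives $u^tu=1$, so $u$ is unitary and $\kappa(u_{ij})=u_{ji}$.

By faithfulness, the entries of all these matrices generate a dense Hopf $*$-subalgebra, which must be $\mathcal O$. Hence $\kappa^2=\mathrm{id}$. ∎

From now on we replace $A$ by its reduced version. This changes neither $\mathcal O$, nor $\mathcal B$, nor the models. It preserves the hypotheses of the theorems and does not affect commutativity. By Lemma 1, $h$ is now a faithful **trace**, and $\kappa$ extends to an isometric $*$-anti-automorphism of $A$. We write $\|\cdot\|_2$ for the norm of $L^2(A,h)$.

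For a model $(f,u)$, let $Z=Z_f$ be the Zariski closure of $f(X)$ in $\mathbb R^N$. The subcomodule algebra $\mathcal B_f=\mathbb C[f_1,\dots,f_N]$ is the algebra of polynomial functions on $Z$. So every $z\in Z$ gives a $*$-homomorphism
$$\pi_z=(\mathrm{ev}_z\otimes\mathrm{id})\rho:\mathcal B_f\to\mathcal O,\qquad \Delta\pi_z=(\pi_z\otimes \mathrm{id})\rho .$$
In particular, the entries of the row vector $zu$ commute. Their joint spectrum $O_z$ is a nonempty compact subset of $Z$, lying on the sphere of radius $|z|$.

**Lemma 2.** *We have $z\in O_z$ for $z\in Z$, and $x\in O_x$ for $x\in X$.*

*Proof.* A point $w$ lies in $O_z$ exactly when
$$\sum_j((zu)_j-w_j)^2=|z|^2+|w|^2-2zuw^t$$
is not invertible. Applying $\kappa$ interchanges $z$ and $w$. So if we pick $w\in O_z$, then $z\in O_w$.

Choose a state $\psi$ on $A$ with $\psi\pi_z=\mathrm{ev}_w$. Then $\pi_w=(\psi\otimes\mathrm{id})\Delta\pi_z$. Hence every polynomial $b$ satisfies
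$$|b(z)|\le\|\pi_w(b)\|\le\|\pi_z(b)\|=\sup_{O_z}|b|,$$
which gives $z\in O_z$. It also gives $|b(x)|\le\|\pi_x(b)\|$ on $\mathcal B$, and so on $C(X)$ by density. ∎

By a *coideal* we mean a unital $*$-subalgebra $D\subset\mathcal O$ with $\Delta(D)\subset\mathcal O\otimes D$. Let $e$ be the orthogonal projection of $L^2(A,h)$ onto the closure of $D$. On $A$ it agrees with the trace-preserving conditional expectation onto $D''$, so it is unital, $*$-preserving and contractive in operator norm.

Let $v$ run over the irreducible unitary corepresentations. By Peter–Weyl theory there are subspaces $H_v$ such that $D$ is spanned by the entries of the vectors $v\xi$, $\xi\in H_v$. Since $h$ is a trace, the $v_{ij}$ are orthogonal and, for fixed $v$, of equal norm. Hence $e(v)=vp_v$ entrywise, where $p_v$ is the orthogonal projection onto $H_v$.

It follows that $e(\mathcal O)=D$, and that the functional $\varphi=\varepsilon e$ on $\mathcal O$ satisfies
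$$e=(\mathrm{id}\otimes\varphi)\Delta,\qquad \varphi\kappa=\varphi .$$
The second identity holds because $\varphi(v_{ji}^*)=\overline{(p_v)_{ji}}=(p_v)_{ij}$.

Define $E=(\mathrm{id}\otimes\varphi)\rho:\mathcal B\to\mathcal B$. It preserves each $\mathcal B_f$, and $\pi_xE=e\pi_x$ and $\pi_zE=e\pi_z$. Therefore $E$ is a projection onto the $*$-subalgebra
$$E(\mathcal B)=\{b\in\mathcal B:\ \pi_x(b)\in D\text{ for all }x\in X\}.$$

By Lemma 2, $|Eb(x)|\le\sup_{O_x}|b|$. So $b\mapsto Eb(x)$ defines a probability measure $\nu_x$ on $O_x$, depending weak-$*$ continuously on $x$. Likewise $b\mapsto Eb(z)=\varphi\pi_z(b)$ defines a probability measure $\nu_z$ on $O_z$, and $f_*\nu_x=\nu_{f(x)}$.

Write $x\sim_D y$ if $\nu_x=\nu_y$, that is, if all functions in $E(\mathcal B)$ agree at $x$ and $y$. Denote the class of $x$ by $[x]$ or $[x]_D$. Define classes $[z]\subset Z$ in the same way, using $E(\mathcal B_f)$. A smaller coideal has larger classes.

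**Lemma 3.**

1. *We have $\operatorname{supp}\nu_z=[z]$. If this set is finite, then $\nu_z$ is uniform on it.*
2. *We have $\operatorname{supp}\nu_x=[x]\subset O_x$ and $f([x])=[f(x)]$. The quotient map $X\to X/{\sim_D}$ is open.*
3. *The classes in $Z$ are the fibres of a polynomial map $\sigma:Z\to\mathbb R^r$.*
4. *If all classes in $X$ are singletons, then $D$ is dense in $A$.*

*Proof.* (1) If $b\in E(\mathcal B_f)$, then $|b-b(z)|^2\in E(\mathcal B_f)$, so its $\nu_z$-integral is $0$. Thus $\operatorname{supp}\nu_z\subset[z]$.

For $z,w\in Z$ and $m\ge 0$, the identity $\varphi\kappa=\varphi$ gives
$$\int\langle s,w\rangle^m\,d\nu_z(s)=\varphi((zuw^t)^m)=\varphi((wuz^t)^m)=\int\langle s,z\rangle^m\,d\nu_w(s).$$
The two measures live on the spheres of radii $|z|$ and $|w|$. Hence $\nu_z(B(w,r))=\nu_w(B(z,r))$ for all $r>0$. If $w\in[z]$, this says that $\nu_z(B(w,r))=\nu_z(B(z,r))$. Both assertions follow.

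(2) As before, $\operatorname{supp}\nu_x\subset[x]$. If $y\in[x]$, then (1) gives $f(y)\in[f(x)]=f(\operatorname{supp}\nu_x)$ for every model $f$. Since $\mathcal B$ is dense, $y\in\operatorname{supp}\nu_x$. Finally, the saturation of an open set $V$ is the open set $\{x:\nu_x(V)>0\}$.

(3) Apply Hilbert's basis theorem to the polynomials $b(z)-b(w)$ on $Z\times Z$, with $b\in E(\mathcal B_f)$ real.

(4) In this case $E(\mathcal B)$ is dense in $C(X)$. So every $\pi_x$ takes values in the norm closure of $D$, and the action is faithful. ∎

For $D=\mathbb C$ we have $\nu_x=h\pi_x$, so the classes are the orbits.

For a model $(f,u)$ and a set $P\subset Z_f$, let $D_P$ be the unital algebra generated by the entries of the columns $uz^t$, $z\in P$. It is a finitely generated coideal. If $f(x)\in P$, then
$$\pi_y(|f-f(x)|^2)=|f(y)|^2+|f(x)|^2-2f(y)uf(x)^t\in D_P$$
for all $y$. Consequently
$$f(x)\in P\quad\Longrightarrow\quad [x]_{D_P}\subset O_x\cap f^{-1}(f(x)).\tag{2.1}$$

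## 3. Commutation along irreducible components

Let $\pi:C(K)\to A$ and $\pi':C(K')\to A$ be unital $*$-homomorphisms. Left multiplication through $\pi$ and right multiplication through $\pi'$ are commuting $*$-representations on $L^2(A,h)$. The spectral measure of the vector $1$ is a probability measure $\lambda$ on $K\times K'$, which we call their *coupling*. The map
$$a\otimes b\mapsto\pi(a)\pi'(b)\quad\text{extends to an isometry}\quad L^2(\lambda)\to L^2(A,h).\tag{3.1}$$

**Proposition 4.** *Let $(f,u)$ be a model and $Z'$ an irreducible component of $Z_f$. For all $z,w$ in the linear span of $Z'$, the entries of $zu$ commute with those of $wu$. In particular, $D_P$ is commutative for every $P\subset Z'$.*

*Proof.* **Step 1: a quadratic estimate.** Let $z,w\in Z_f$ be arbitrary, and put $a=zu$, $b=wu$. Let $\lambda$ be the coupling of $\pi_z$ and $\pi_w$ on $O_z\times O_w$.

Since $\sum_ja_jb_j=\langle z,w\rangle$, the isometry (3.1) kills the function $\langle s,t\rangle-\langle z,w\rangle$. Hence $|s-t|=|z-w|$ for $\lambda$-almost every $(s,t)$. Applying (3.1) to $(s_i-t_i)(s_j-t_j)$ gives
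$$\|a_ia_j-a_ib_j-a_jb_i+b_ib_j\|_2\le|z-w|^2.$$
Also $\sum_i(a_i-b_i)^2=|z-w|^2$, so $\|(a_i-b_i)(a_j-b_j)\|\le|z-w|^2$. Subtracting the two expressions yields
$$\|[a_j,b_i]\|_2\le2|z-w|^2.\tag{3.2}$$

**Step 2: analytic curves.** Let $z(t)$ be a real-analytic curve in $Z_f$, defined on an interval, and put $a(t)=z(t)u$. We claim that
$$[a_i(t),a_j^{(m)}(t)]=0\qquad\text{for all }i,j,t\text{ and }m\ge0 .$$
The case $m=0$ is known, and $m=1$ follows from (3.2). Assume the claim for some $m\geq1$. Differentiating gives
$$[a_i,a_j^{(m+1)}]=-[a_i',a_j^{(m)}].$$
The right side commutes with $a_i$, so $(\operatorname{ad}a_i)^2$ kills $a_j^{(m+1)}$. The operator $\operatorname{ad}a_i$ is self-adjoint on $L^2(A,h)$, so it has the same kernel as its square. This proves the claim.

By analyticity in $t'$, we get $[a_i(t),a_j(t')]=0$ for all $t,t'$.

**Step 3.** Near a nonsingular point, $Z'$ is an analytic manifold of dimension $\dim Z'$ [BCR, §3.3]. Take a coordinate ball $\beta$ in this manifold. By Step 2 the assertion holds for $z,w\in\beta$.

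Proper algebraic subsets of $Z'$ have smaller dimension, so $\beta$ is Zariski dense in $Z'$. In particular, $\beta$ and $Z'$ have the same linear span. The commutator $[(zu)_i,(wu)_j]$ is bilinear in $(z,w)$, so the first assertion follows. The second follows by applying $\kappa$, since $\kappa((zu)_i)=(uz^t)_i$. ∎

### Proof of Theorem C

By ergodicity and Lemma 3 with $D=\mathbb C$, the space $X$ is a single orbit. Fix a model $(f,u)$ and put $K=f(X)$. Then $K$ is connected and lies on a sphere, of radius $R$ say. The measure $\nu=h\pi_z$ is independent of $z\in K$, is invariant, and has support $K$.

For a continuous function $\theta:\mathbb R\to\mathbb R$, define $Q\in M_N(C(K))$ by
$$Q_{kl}(z)=\int\theta(\langle z,w\rangle)\,w_kw_l\,d\nu(w).$$
We claim that
$$u\,\pi_z(Q)\,u^*=Q(z)\otimes1\qquad(z\in K).\tag{3.3}$$

For multi-indices, put $w_J=w_{j_1}\cdots w_{j_m}$, $T_J=\nu(w_J)\in\mathbb R$ and $u_{IJ}=u_{i_1j_1}\cdots u_{i_mj_m}$. Invariance of $\nu$ says that $\sum_IT_Iu_{IJ}=T_J$. Since $(u_{IJ})$ is unitary, we also have $\sum_Ju_{IJ}T_J=T_I$. For $\theta(t)=t^m$, the $(a,b)$ entry on the left of (3.3) is therefore
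$$\sum_{k,l,I,J}z_I\,u_{ak}u_{IJ}u_{bl}\,T_{kJl}=\sum_Iz_IT_{aIb}=Q_{ab}(z).$$
Polynomial approximation gives (3.3) for all $\theta$.

Apply $\operatorname{Tr}\otimes h$ to the powers of (3.3). We obtain $\operatorname{Tr}Q(z)^j=\int\operatorname{Tr}Q(w)^j\,d\nu(w)$ for all $j$. So the eigenvalues of the symmetric matrix $Q(z)$, with multiplicities, do not depend on $z$.

Now take $\theta(t)=\max(0,t-R^2+r^2/2)$. The range of $Q(z)$ is then
$$L_r(z)=\operatorname{span}\{w\in K:|w-z|<r\}.$$
Thus $\dim L_r(z)$ is independent of $z$. It is also monotone in $r$, so it is constant on some interval $0<r\le2r_0$.

If $z,w\in K$ and $|z-w|<r_0$, then $L_{r_0}(w)\subset L_{2r_0}(z)=L_{r_0}(z)$, and equality holds by dimension. By connectedness, all the spaces $L_r(z)$ with $r\le r_0$ coincide. Hence they all equal $\operatorname{span}K$.

The finitely many irreducible components of $Z_f$ are closed and cover $K$. So one of them contains a nonempty relatively open subset of $K$, and its span then contains $K$. By Proposition 4, all the elements $\pi_x(f_j)$ commute with each other. Any two elements of $\mathcal B$ lie in the span of the coordinates of one model, so $A$ is commutative. ∎

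## 4. A Newman-type theorem

In this section the action is on a compact connected $n$-manifold $M$, where we may assume $n\ge1$. The action is tame, with models $f^k$. By compactness, disjoint compact subsets of $M$ have disjoint images under $f^k$ for all large $k$.

Fix a coideal $D$, and let $q:M\to Y=M/{\sim_D}$ be the quotient map. Write $\nu_y$ for the measure on the fibre $q^{-1}(y)$. Put
$$Y_0=\{y\in Y:\ f^k(q^{-1}(y))\text{ is finite for every }k\}.$$

We use standard dimension theory [E, HW]: the countable closed sum theorem, the fact that inverse limits of compacta of dimension $\le m$ have dimension $\le m$, and the identity $\dim(K\times[0,1])=\dim K+1$ for nonempty compact metric $K$.

**Lemma 5.**

1. *The set $Y_0$ is closed, $\dim Y\le n$, and $\dim(Y\setminus Y_0)\le n-1$.*
2. *The fibres over $Y_0$ are totally disconnected. If $T\subset Y_0$ is locally closed and $g:q^{-1}(T)\to\mathbb Q$ is locally constant, then $y\mapsto\nu_y(g)$ is rational-valued and locally constant on $T$.*

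*Proof.* (1) Let $\sigma_k$ be the map of Lemma 3(3) for $f^k$, and put $Y_k=\sigma_k(f^k(M))$. Since $\bigcup_k\mathcal B_{f^k}$ is dense in $C(M)$, we have $Y=\varprojlim Y_k$. By Lemma 3(2), $f^k(M)$ is a union of fibres of $\sigma_k$.

Hardt's triviality theorem [BCR, Theorem 9.3.2] partitions the image of $\sigma_k$ into finitely many semialgebraic sets $S$, over each of which $\sigma_k$ is homeomorphic to a projection $S\times F_S\to S$ with $F_S$ semialgebraic. In particular, the finite fibres of $\sigma_k$ have at most $m_k$ points, for some $m_k$.

If $K\subset S\cap Y_k$ is compact, then $K\times F_S$ embeds in $f^k(M)$, so $\dim K\le n$. If $F_S$ is infinite, then it contains an arc, and so $\dim K\le n-1$. Semialgebraic sets are $\sigma$-compact. Hence $\dim Y_k\le n$, and the set of points of $Y_k$ with infinite fibre has dimension at most $n-1$. In particular, $\dim Y\le n$.

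The preimage in $Y$ of the set with infinite fibres is
$$\{y:\ \#\operatorname{supp}f^k_*\nu_y>m_k\}.$$
These sets are open, increase with $k$, and have union $Y\setminus Y_0$. A compact subset of $Y\setminus Y_0$ lies in one of them, so it is an inverse limit of compacta of dimension at most $n-1$. This proves (1).

(2) A fibre over $Y_0$ embeds in a product of finite sets. For the second assertion we may assume that $T$ is compact. Then $g$ takes finitely many values and factors through some $f^k$. By Lemma 3(1), $\nu_y(g)$ is an average of at most $m_k$ values of $g$. So this continuous function of $y$ takes only finitely many values, all rational. ∎

We now use sheaf cohomology with compact supports on locally compact separable metrizable spaces [Br]. We use the exact sequence of an open subset and its complement, continuity under inverse limits of compact pairs, the identity $H_c^*(\cdot\,;\mathbb Q)=H_c^*(\cdot\,;\mathbb Z)\otimes\mathbb Q$, and the following facts. Here $\Lambda$ is a subring of $\mathbb Q$.

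* **(H1)** If $\dim S\le m$, then $H^j_c(S;\mathcal F)=0$ for $j>m$ and every sheaf $\mathcal F$. Hence $H^m_c(S;\cdot)$ is right exact.
* **(H2)** If $p:S\to T$ is proper with totally disconnected fibres, then $H^*_c(S;\Lambda)=H^*_c(T;p_*\Lambda)$. The stalks of $p_*\Lambda$ consist of the locally constant functions on the fibres.
* **(H3)** If $U\subset\mathbb R^n$ is nonempty, open and connected, then $H^n_c(U;\Lambda)=\Lambda$, generated by a class supported in any given ball in $U$. Moreover $H^n_c(S;\Lambda)=0$ for every proper closed subset $S\subset U$.

For locally closed $T\subset Y_0$, Lemma 5(2) shows that integration along fibres is a sheaf map $\operatorname{tr}:q_*\mathbb Q\to\mathbb Q$ on $T$. It is left inverse to the inclusion $\mathbb Q\to q_*\mathbb Q$. By (H2), the pullback $H^n_c(T;\mathbb Q)\to H^n_c(q^{-1}T;\mathbb Q)$ is therefore injective.

A *chart* is an open subset of $M$ homeomorphic to $\mathbb R^n$.

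**Lemma 6.** *Let $T\subset Y$ be locally closed. If $q^{-1}(T)$ lies in a chart and has empty interior, then $H^n_c(T;\mathbb Q)=0$.*

*Proof.* The set $q^{-1}(T\cap Y_0)$ is closed in some open subset of the chart, and it contains no component of that open subset. So its $H^n_c$ vanishes by (H3). By injectivity of the pullback, $H^n_c(T\cap Y_0;\mathbb Q)=0$. Also $H^n_c(T\setminus Y_0;\mathbb Q)=0$ by (H1). The exact sequence finishes the proof. ∎

**Lemma 7 (degree bounds multiplicity).** *Let $\Omega$ be a saturated open subset of a chart, and $U$ a component of $\Omega$. Put $W=q(U)$, and let $p:U\to W$ be the restriction of $q$. If the image of*
$$p^*:H^n_c(W;\mathbb Z)\to H^n_c(U;\mathbb Z)=\mathbb Z$$
*contains $c>0$, then every fibre of $p$ has at most $c$ points.*

*Proof.* The set $U$ is open and closed in $\Omega$. So $p$ is proper, and $W$ is open and closed in $q(\Omega)$.

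Give $p^{-1}(y)$ the probability measure $\nu_y'=\nu_y|_U/\nu_y(U)$, which has full support. The indicator of $U$ is locally constant on $\Omega$, so these measures also satisfy Lemma 5(2). Over $W_0=W\cap Y_0$ they define a transfer $\operatorname{tr}:p_*\mathbb Q\to\mathbb Q$ with $\operatorname{tr}p^*=\mathrm{id}$.

Suppose that $W_0\neq W$. Then $H^n_c(W_0;\mathbb Q)$ embeds in $H^n_c(p^{-1}W_0;\mathbb Q)=0$. Also $H^n_c(W\setminus W_0;\mathbb Q)=0$. Hence $H^n_c(W;\mathbb Q)=0$, contradicting $c>0$.

So $W=W_0$. Rationally, $p^*$ is injective and nonzero, with target $\mathbb Q$. It is therefore an isomorphism with inverse $\operatorname{tr}$.

Fix a prime $\ell$, put $\Lambda=\mathbb Z_{(\ell)}$, and consider the subsheaf
$$\mathcal L=\operatorname{tr}(p_*\Lambda)\subset\mathbb Q_W .$$
Each stalk is a $\Lambda$-module containing $1$. So it is either $\mathbb Q$ or $\ell^{-j}\Lambda$ for some $j\geq 0$. By (H1)–(H3),
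$$H^n_c(S;\mathcal L)=0\quad\text{for every proper closed }S\subset W.\tag{4.1}$$
The sets $S_k=\{y:\ell^{-k-1}\notin\mathcal L_y\}$ are closed and increasing, and $S_{-1}=\emptyset$.

*Claim: if $S_k\ne W$, then $H^n_c(S_k;\Lambda)=0$.*

We use induction on $k$, the case $k=-1$ being trivial. On $S_k$, multiplication by $\ell^k$ is a sheaf map $\mathcal L\to\Lambda$, and it is an isomorphism off $S_{k-1}$. Its cokernel is thus a quotient of the constant sheaf $\Lambda$ on $S_{k-1}$. By induction and (H1), the cokernel has zero $H^n_c$. The claim now follows from (4.1) and right exactness.

Let $\ell^k$ be the largest power of $\ell$ dividing $c$, and choose $\alpha$ with $p^*\alpha=c$. Suppose that $S_k\ne W$. By the claim, $\alpha$ comes, with $\Lambda$-coefficients, from $H^n_c(W\setminus S_k;\Lambda)$. On $W\setminus S_k$ we have $\ell^{-k-1}\Lambda\subset\mathcal L$. So the rational class $\ell^{-k-1}\alpha$ comes from $H^n_c(W;\mathcal L)$.

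By right exactness, this class equals $\operatorname{tr}\beta$ for some $\beta\in H^n_c(U;\Lambda)=\Lambda$. Applying $p^*$ gives $\ell^{-k-1}c=\beta\in\Lambda$, which is false.

Hence $S_k=W$, and so $c\mathcal L_y\subset\mathbb Z_{(\ell)}$ for all $y$. This holds for every prime $\ell$. Therefore every clopen subset of $p^{-1}(y)$ has $\nu_y'$-measure in $c^{-1}\mathbb Z$. The fibre is totally disconnected and the measure has full support, so the fibre has at most $c$ points. ∎

**Proposition 8.** *The set $F_D=\{x\in M:[x]_D=\{x\}\}$ is closed. If it has nonempty interior, then $D$ is dense in $A$.*

*Proof.* The set $F_D=\{x:\nu_x=\delta_x\}$ is closed by continuity of $\nu_x$.

Let $x\in M\setminus\partial M$ lie in the closure of $\operatorname{int}F_D$. Since $[x]=\{x\}$ and $q$ is closed, $x$ has arbitrarily small saturated open neighbourhoods. Choose one inside a chart, and let $U$ be its component containing $x$.

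The set $U$ contains an open ball $\beta\subset F_D$. This ball is saturated, and $q$ maps it homeomorphically onto an open set. Pulling back a generator of $H^n_c(q(\beta);\mathbb Z)$ shows that Lemma 7 applies with $c=1$. So $q$ is injective on $U$. Any saturated neighbourhood of $x$ inside $U$ therefore lies in $F_D$.

Thus $\operatorname{int}F_D$ meets the connected dense set $M\setminus\partial M$ in a nonempty relatively clopen set. Hence $F_D=M$, and Lemma 3(4) applies. ∎

## 5. Proof of Theorem A

### Tame actions are actions of Lie groups

**Step 1.** *There are a finitely generated commutative coideal $D$ and a nonempty open set $U$ such that every $x\in U$ is isolated in $[x]_D$.*

Fix a chart $V$. The pair $(M,M\setminus V)$ is the inverse limit of its images under the $f^k$. By continuity of cohomology, a generator of $H^n(M,M\setminus V;\mathbb Q)=H^n_c(V;\mathbb Q)$ is pulled back along some $f=f^k$. Put
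$$\Omega=M\setminus f^{-1}(f(M\setminus V))\subset V.$$
This open set is a union of fibres of $f$. The pullback just mentioned factors through $H^n_c(\Omega;\mathbb Q)$, so
$$f^*:H^n_c(f(\Omega);\mathbb Q)\to H^n_c(\Omega;\mathbb Q)\quad\text{is nonzero.}\tag{5.1}$$

Let $Z_1,\dots,Z_m$ be the irreducible components of $Z_f$. For nonempty $I\subset\{1,\dots,m\}$, put $Z_I=\bigcap_{i\in I}Z_i$ and $D_I=D_{Z_I}$. Denote the corresponding relation by $\sim_I$ and its quotient map by $q_I$. Each $D_I$ is commutative by Proposition 4.

Let $I(x)=\{i:f(x)\in Z_i\}$. Write $x\approx y$ if there is an $I$ with $f(x)\in Z_I$ and $x\sim_Iy$. This relation is a finite union of closed subsets of $M\times M$.

If $x\approx y$ through $I$, then $f(x)=f(y)$ by (2.1). Moreover $x\sim_{I(x)}y$, because $D_{I(x)}\subset D_I$. So $\approx$ is a closed equivalence relation, its class at $x$ is $[x]_{D_{I(x)}}$, and $f$ factors through its quotient map $\bar q$. By (5.1), $\bar q^*$ is nonzero on $H^n_c(\bar q(\Omega);\mathbb Q)$.

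The locally closed set $\Omega_I=\{x\in\Omega:I(x)=I\}$ is saturated for both $\approx$ and $\sim_I$, and the two relations agree on it. Its interior $\Omega_I^\circ$ is also saturated, since $q_I$ is open. So $\Sigma_I=\Omega_I\setminus\Omega_I^\circ$ is saturated and locally closed, with empty interior. The spaces $\bar q(\Sigma_I)$ and $q_I(\Sigma_I)$ are homeomorphic, and Lemma 6 gives
$$H^n_c(\bar q(\Sigma_I);\mathbb Q)=0 .$$

The set $\Sigma=\bigcup_I\Sigma_I$ is closed in $\Omega$. Filter it by the closed saturated subsets $\{x\in\Sigma:|I(x)|\ge j\}$. The successive differences are topological disjoint unions of sets $\Sigma_I$. The exact sequences give $H^n_c(\bar q(\Sigma);\mathbb Q)=0$. Hence
$$\bigoplus_IH^n_c(q_I(\Omega_I^\circ);\mathbb Q)\longrightarrow H^n_c(\bar q(\Omega);\mathbb Q)$$
is onto.

It follows that for some $I$ and some component $U$ of $\Omega_I^\circ$, the pullback $H^n_c(q_I(U);\mathbb Q)\to H^n_c(U;\mathbb Q)$ is nonzero. After clearing denominators, Lemma 7 shows that every $\sim_I$-class meets the open set $U$ in a finite set. Take $D=D_I$.

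**Step 2.** *For every $x\in U$ there is a $k$ with $O_x\cap(f^k)^{-1}(f^k(x))=\{x\}$.*

Let $E$ be the projection associated with $D$. Let $J$ be the set of functions in $\bigcup_kE(\mathcal B_{f^k})$ that vanish at $x$. The common zero set of $J$ is $[x]_D$, and $\pi_x(J)\subset D$.

The algebra $D$ is commutative and finitely generated, hence Noetherian. So there are $b_1,\dots,b_r\in J$ with $\pi_x(J)\subset\sum_iD\,\pi_x(b_i)$. Choose $k$ so large that all $b_i$ lie in $\mathcal B_{f^k}$, and that $f^k$ separates $x$ from the compact set $[x]_D\setminus\{x\}$.

Suppose that $y\in O_x$ and $f^k(y)=f^k(x)$. Choose a state $\psi$ on $A$ with $\psi\pi_x=\mathrm{ev}_y$. Then $\psi(\pi_x(b_i)^*\pi_x(b_i))=|b_i(y)|^2=0$. By the Cauchy–Schwarz inequality, $\psi$ vanishes on $\pi_x(J)$. Thus $y\in[x]_D$, and so $y=x$.

**Step 3.** Consider the countably many coideals $D_{Z'}$, where $Z'$ is an irreducible component of some $Z_{f^k}$. By Step 2 and (2.1), the closed sets $F_{D_{Z'}}$ cover $U$. By Baire's theorem, one of them has nonempty interior.

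The corresponding $D_{Z'}$ is dense in $A$ by Proposition 8, and commutative by Proposition 4. So $A=C(G)$ for a compact group $G$. The entries of a single orthogonal representation generate $C(G)$. Hence $G$ is a closed subgroup of some $O(N)$, and so a Lie group.

### Actions of Lie groups are tame

By Mostow's theorems [M], a compact Lie group acting on a closed topological manifold has finitely many orbit types, and the manifold therefore embeds equivariantly in an orthogonal representation. If $\partial M\neq\emptyset$, apply this to the double of $M$. Take every $f^k$ equal to the resulting embedding of $M$.

### Cases (a) and (b)

For an isometric action,
$$\|\pi_x(d_y)-\pi_{x'}(d_y)\|=\|\pi_y(d_x-d_{x'})\|\le d(x,x').$$
So (a) is a special case of (b).

Assume (b), and let $L$ be the set of $b\in C(M)$ for which $x\mapsto\pi_x(b)$ is Lipschitz. It is a unital $*$-subalgebra that separates points, so it is dense. It is stable under $(\mathrm{id}\otimes\omega)\rho$ for every $\omega\in A^*$, because
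$$\pi_x(\mathrm{id}\otimes\omega)\rho=(\mathrm{id}\otimes\omega)\Delta\pi_x.$$
Taking $\omega=h(a\,\cdot)$ with $a\in\mathcal O$ shows that $L\cap\mathcal B$ is dense in $\mathcal B$. It is also a $*$-closed subcomodule.

Every $b\in L\cap\mathcal B$ is itself Lipschitz. Indeed $b(x)=\varepsilon\pi_x(b)$, and the elements $\pi_x(b)$ lie in a fixed finite-dimensional space.

By Lemma 1, countably many Lipschitz models separate the points of $M$. Let $f^k$ be the direct sum of the first $k$ of them. Then $\mathcal H^{n+1}(f^k(M))=0$, so $\dim f^k(M)\le n$ by Szpilrajn's theorem [HW, Chapter VII].

### Case (c)

Let $q:M\to Y$ be the orbit map. It is open and has finite fibres. So the set of $y$ with exactly $m$ preimages is locally closed, and $q$ is a local homeomorphism over that set. The sum theorem gives $\dim Y\le n$. Hence $Y$ embeds in $\mathbb R^{2n+1}$.

The resulting map $M\to\mathbb R^{2n+1}$ is constant on orbits, so it is a model with $u=1$. Take any countable family of models separating points. Let $f^k$ be the direct sum of this map and the first $k$ members of the family. Then the compact set $f^k(M)$ maps to $Y$ with finite fibres. By Hurewicz's theorem on dimension-lowering maps [HW, Chapter VI], $\dim f^k(M)\le\dim Y\le n$.

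This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

Let the action on $(X,d)$ be isometric. For a Borel set $S\subset X$, let $P_x(S)\in A''$ be the spectral projection of $\pi_x$. Let $\lambda_{xy}$ be the coupling of $\pi_x$ and $\pi_y$, and let $R_{xy}$ be its support. The isometry (3.1) sends $1_{S\times T}$ to $P_x(S)P_y(T)$, and
$$\lambda_{xy}(S\times T)=h(P_x(S)P_y(T))=\|P_x(S)P_y(T)\|_2^2 .$$
In particular, $P_x(S)P_y(T)=0$ unless $S\times T$ meets $R_{xy}$. Also $R_{yx}$ is the flip of $R_{xy}$.

**Lemma 9** (compare [C1]). *If $(s,t)\in R_{xy}$, then $d(s,t)=d(x,y)$.*

*Proof.* Suppose that $|d(s,t)-d(x,y)|>2\delta>0$. Take continuous functions $\theta,\theta'\ge0$ with $\theta(0)=\theta'(d(s,t))=1$, supported within $\delta$ of $0$ and of $d(s,t)$ respectively. By the triangle inequality, $(\theta'\circ d_y)(\theta\circ d_x)=0$. Since $\kappa$ is a $*$-anti-automorphism,
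$$\pi_x(\theta\circ d_s)\,\pi_y(\theta'\circ d_s)=\kappa\pi_s\big((\theta'\circ d_y)(\theta\circ d_x)\big)=0 .$$
So the nonnegative continuous function $(\theta\circ d_s)\otimes(\theta'\circ d_s)$ has zero $\lambda_{xy}$-integral. It equals $1$ at $(s,t)$, so $(s,t)\notin R_{xy}$. ∎

Fix $x_1,x_2,x_3\in X$, and abbreviate $P_i=P_{x_i}$ and $R_{ij}=R_{x_ix_j}$. Put
$$\Theta=\{(a_1,a_2,a_3)\in X^3:(a_i,a_j)\in R_{ij}\text{ for all }i\ne j\}.$$

**Lemma 10.** *Each projection $\mathrm{pr}_{ij}:\Theta\to R_{ij}$ is onto. If all these projections are injective, then the images of $\pi_{x_1}$ and $\pi_{x_3}$ commute.*

*Proof.* Let $(a_1,a_3)\in R_{13}$, and let $S$ and $T$ be small neighbourhoods of $a_1$ and $a_3$. Let $J$ run over a finite Borel partition of $X$ of small mesh. Then
$$0<h(P_1(S)P_3(T))=\sum_Jh(P_1(S)P_2(J)P_3(T)).$$
So for some $J$, the set $S\times J$ meets $R_{12}$ and the set $J\times T$ meets $R_{23}$. Letting all diameters tend to zero gives a point of $\Theta$ over $(a_1,a_3)$. The other projections are treated in the same way.

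Now assume that the projections are injective, hence homeomorphisms. For a Borel set $K\subset\Theta$, let $\xi_{ij}(K)\in L^2(A,h)$ be the image under (3.1) of the indicator of $\mathrm{pr}_{ij}K$. Each $\xi_{ij}$ is additive and takes orthogonal values on disjoint sets. Moreover $\xi_{ij}(\Theta)=1$ and $\xi_{ij}(K)^*=\xi_{ji}(K)$.

*Claim: $\xi_{13}(K)\perp\xi_{23}(K')$ whenever $K\cap K'=\emptyset$.*

By regularity we may take $K$ and $K'$ compact. Take a finite Borel partition of $X$. As its mesh tends to zero, the two vectors are the $L^2$-limits of
$$\sum P_1(S)P_3(T)\qquad\text{and}\qquad\sum P_2(J)P_3(T').$$
Here the sums run over the boxes $S\times T$ that meet $\mathrm{pr}_{13}K$ and the boxes $J\times T'$ that meet $\mathrm{pr}_{23}K'$.

The inner product of two summands is $h(P_3(T')P_2(J)P_1(S)P_3(T))$. Since $h$ is a trace, this vanishes unless $T=T'$ and $S\times J$ meets $R_{12}$. If that happened for arbitrarily small meshes, compactness would give points with
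$$(a_1,a_2)\in R_{12},\qquad(a_1,a_3)\in\mathrm{pr}_{13}K,\qquad(a_2,a_3)\in\mathrm{pr}_{23}K' .$$
This triple lies in $\Theta$, and by injectivity it lies in $K\cap K'$. That is impossible, so the claim holds.

By the claim, the vector
$$\xi_{13}(K)-\xi_{23}(K)=\xi_{23}(\Theta\setminus K)-\xi_{13}(\Theta\setminus K)$$
is orthogonal to both $\xi_{13}(K)$ and $\xi_{23}(K)$. So it is zero.

Permuting the indices shows that $\xi_{ij}=\xi_{kj}$ whenever $i,j,k$ are distinct. Taking adjoints gives $\xi_{ji}=\xi_{jk}$. Hence
$$\xi_{13}=\xi_{23}=\xi_{21}=\xi_{31}.$$
Evaluating on $\{a\in\Theta:a_1\in S,\ a_3\in T\}$ gives $P_1(S)P_3(T)=P_3(T)P_1(S)$. ∎

*Proof of Theorem B.* By concatenating geodesics, non-branching gives the following property.

**(NB)** If $a\neq b$ and $r>0$, there is at most one point $c$ with $d(b,c)=r$ and $d(a,c)=d(a,b)+r$.

Let $\gamma:[0,1]\to X$ be a minimizing geodesic from $x$ to $y\neq x$. For $0<t<1$, put
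$$x_1=x,\qquad x_2=\gamma(t/2),\qquad x_3=\gamma(t),\qquad x_4=y .$$
By Lemma 9, every triple in $\Theta$ has the same mutual distances as $(x_1,x_2,x_3)$. By (NB), the pair $(a_1,a_2)$ determines $a_3$, and the pair $(a_3,a_2)$ determines $a_1$.

Now fix $(a_1,a_3)\in R_{13}$. The surjectivity in Lemma 10, applied to $x_1,x_3,x_4$, gives a point $a_4$ with $d(a_1,a_4)=d(x_1,x_4)$ and $d(a_3,a_4)=d(x_3,x_4)>0$. If $(a_1,a_2,a_3)\in\Theta$, then
$$d(a_4,a_2)\ge d(a_4,a_1)-d(a_1,a_2)=d(a_4,a_3)+d(a_3,a_2).$$
Equality holds by the triangle inequality. So (NB), applied to $(a_4,a_3)$, determines $a_2$.

All the projections are thus injective. By Lemma 10, the images of $\pi_x$ and $\pi_{\gamma(t)}$ commute. Letting $t\to1$, the images of $\pi_x$ and $\pi_y$ commute. Since $x$ and $y$ were arbitrary and the action is faithful, $A$ is commutative. ∎
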